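\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\img}{\operatorname{img}}
\newcommand{\lsp}{\operatorname{span}}

\begin{document}
\title[Kirchberg algebras from subshifts]{Kirchberg algebras from
two-dimensional subshifts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pask, Raeburn and Weaver built finite $2$-graphs from a tile and a linear
equation over $\Z/q\Z$. They proved that the $C^*$-algebra is a unital
Kirchberg algebra in the bootstrap class when the equation is homogeneous
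and has invertible coefficients at three corners of the tile. We give a
short proof in which all the combinatorics comes from solving one
triangular system of equations. It uses no simplicity or
pure-infiniteness theorem for higher-rank graphs, and the equation need
not be homogeneous. As a by-product we obtain the conjectured formula for
the $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-graphs of Kumjian and Pask \cite{KP} are categories whose
$C^*$-algebras include the higher-rank Cuntz-Krieger algebras of Robertson
and Steger \cite{RS}. Pask, Raeburn and Weaver \cite{PRW} found a large
supply of finite $2$-graphs in two-dimensional subshifts such as
Ledrappier's. They start from a tile $T\subset\N^2$ and a linear equation
over $\Z/q\Z$, with right-hand side $t$, whose variables are the cells of
$T$. A vertex is a solution of this equation, and a path is a filling of a
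rectangular array of overlapping copies of $T$ which solves it on every
copy. Their main result \cite[Theorem~6.1]{PRW} says that if $t=0$ and the
coefficients at the three corners of $T$ are invertible, then the
$C^*$-algebra is unital, nuclear, simple and purely infinite, and lies in
the bootstrap class. Our Theorem~\ref{main} is this statement for
arbitrary $t$.

The proof in \cite{PRW} has three separate combinatorial parts.
Composition is constructed one cell at a time, strong connectivity is
proved by an induction along the diagonal, and aperiodicity is proved by
following a perturbation of the zero path up a column. The last part needs
a constant vertex, and the case where there is none is left open in
\cite[Remark~5.5]{PRW}. Simplicity and pure infiniteness are then imported
from structure theorems of Robertson and Sims \cite{RobS} and Sims
\cite{Sims}. Later, Lewin and Pask \cite{LP} carried the construction over
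to nonlinear rules and gave a condition on the vertices which implies
aperiodicity. Maloney and Willis \cite{MW} showed that the coefficient at
the origin is invertible exactly when the two shifts $*$-commute.

Here the three parts are replaced by one observation: if we take as
unknowns the values at one chosen corner of each copy of $T$, the
equations form a triangular system. So we can write down the values we
want, fill the other cells arbitrarily, and mend the errors afterwards.
Solving for a corner is not a new idea. It is done for a single cell in
\cite[Lemma~3.3]{PRW} and in \cite{MW}, and it is a standard tool for
corner-permutive subshifts \cite{FK,Salo}. The saving comes from applying
it to whole rectangles, at whichever corner leaves the wanted values alone.

After listing the general facts we need in \S\ref{s_2graphs}, we show in
\S\ref{s_tiles} that mending two rectangles gives both composition and
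strong connectivity; the rectangles used for composition come from
\cite[Proposition~3.2]{PRW}. In \S\ref{s_aper} we mend one rectangle to
break a given period. We then string such paths together in the usual way
(compare \cite{APS} and \cite[\S5]{aHLRS}). In \S\ref{s_cstar} we finish
with the compression argument which Cuntz used for $\O_n$ \cite{C}. No
result of \cite{PRW} is assumed. The final section is not needed for the
main theorem. It shows that the same connectivity result determines the
$K$-theory and confirms the conjectures of \cite[\S7]{PRW} when the tile
has at least two rows and two columns; we know of no earlier proof of the
third of these conjectures.

\subsection*{Notation}
We give $\Z^2$ the coordinatewise order, with maximum $\vee$ and standard
basis $e_1,e_2$. We write $[m,n]:=\{k\in\Z^2:m\leq k\leq n\}$ and
$E+T:=\{k+i:k\in E,\ i\in T\}$.

\section{$2$-graphs}\label{s_2graphs}

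A \emph{$2$-graph} is a countable category $\Lambda$ with a functor
$d:\Lambda\to\N^2$ such that each path $\lambda$ of degree $m+n$ has exactly
one factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We put
$\Lambda^n:=d^{-1}(n)$, call the elements of $\Lambda^0$ vertices, and write
$v\Lambda^nu$ for the set of paths of degree $n$ with range $v$ and source
$u$; any of $v,n,u$ may be omitted. Suppose that $\Lambda$ is finite and has
no sources, meaning that each $\Lambda^n$ is finite and each $v\Lambda^n$ is
nonempty. Then $C^*(\Lambda)$ is the universal $C^*$-algebra generated by
partial isometries $s_\lambda$ such that the $s_v$ for $v\in\Lambda^0$ are
mutually orthogonal projections and
\[
s_\mu s_\nu=s_{\mu\nu}\ \text{ if $s(\mu)=r(\nu)$},\qquad
s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad
s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*.
\]
We use the following facts, which hold for every such $\Lambda$. The first
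three are in \cite[Proposition~2.11 and \S3]{KP}, and the last is
\cite[Theorem~5.5]{KP}.

\begin{itemize}
\item[(F1)] Each $s_v$ is nonzero and $\sum_vs_v=1$. Distinct paths
$\alpha,\beta$ of equal degree satisfy $s_\alpha^*s_\beta=0$, and
$A_0:=\lsp\{s_\mu s_\nu^*:s(\mu)=s(\nu)\}$ is a dense $*$-subalgebra.
\item[(F2)] The $s_\alpha s_\beta^*$ with $\alpha,\beta\in\Lambda^n$ and
$s(\alpha)=s(\beta)$ are matrix units for a unital subalgebra
$\F_n\cong\bigoplus_vM_{\Lambda^nv}(\C)$, and $\F_n$ increases with $n$.
\item[(F3)] Averaging over the action
$\gamma_\zeta(s_\lambda)=\zeta^{d(\lambda)}s_\lambda$ of $\T^2$ gives a
faithful conditional expectation $\Phi$. It fixes $s_\mu s_\nu^*$ if
$d(\mu)=d(\nu)$ and annihilates it otherwise.
\item[(F4)] $C^*(\Lambda)$ is nuclear and lies in the bootstrap class
$\mathcal N$.
\end{itemize}

\section{Tiles and $2$-graphs}\label{s_tiles}

Following \cite{PRW}, we fix \emph{basic data} $(T,q,t,w)$. The \emph{tile}
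$T$ is a finite subset of $\N^2$ which contains $[0,j]$ whenever it contains
$j$. Further, $q\geq2$ is an integer, $t\in\Z/q\Z$, and the \emph{rule} $w$
is a function from $T$ to $\Z/q\Z$. With $(c_1,c_2):=\bigvee T$, the
\emph{corners} of $T$ are the cells $0$, $c_1e_1$ and $c_2e_2$. We assume
throughout that $c_1,c_2\geq1$ and that $w(c_1e_1)$ and $w(c_2e_2)$ are
invertible. If $w(0)$ is invertible too, then $w$ has \emph{three invertible
corners}.

All functions on cells take values in $\Z/q\Z$. Such a function $f$
\emph{obeys the rule at $k$} if
\[
\sum_{i\in T}w(i)f(k+i)=t.
\]
A \emph{path of degree $n\in\N^2$} is a function $\lambda$ on
$T(n):=[0,n]+T$ which obeys the rule at every point of $[0,n]$. For
$0\leq l\leq m\leq n$, its \emph{segment} $\lambda(l,m)$ is the path
$i\mapsto\lambda(l+i)$ of degree $m-l$. We set $r(\lambda):=\lambda(0,0)$
and $s(\lambda):=\lambda(n,n)$, and write $\Lambda=\Lambda(T,q,t,w)$ for the
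set of all paths. Since $T$ is closed downwards,
\begin{equation}\label{Tn}
T(n)=\{j\in\N^2:(j-n)\vee0\in T\}.
\end{equation}

\begin{lemma}\label{mend}
Suppose that $c$ is a corner with $w(c)$ invertible, $E\subset\N^2$ is
finite, and $f$ is a function whose domain contains $E+T$. Then there is
exactly one way to reassign the values of $f$ on $E+c$ so that it obeys the
rule at every point of $E$.
\end{lemma}

\begin{proof}
There is a linear functional $\phi$ whose maximum over $T$ is attained only
at $c$: take $-j_1-j_2$ for $c=0$, $j_1-(c_1+1)j_2$ for $c=c_1e_1$, and
$j_2-(c_2+1)j_1$ for $c=c_2e_2$. The equation at $k$ involves the unknown
$f(k'+c)$ only if $k'+c-k\in T$, and then either $k'=k$ or
$\phi(k')<\phi(k)$. So when $E$ is listed in order of increasing $\phi$,
the system is triangular, with $w(c)$ on the diagonal.
\end{proof}

We call this operation \emph{mending $E$ at $c$}. Note that taking
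$E=\{0\}$ gives $|\Lambda^0|=q^{|T|-1}>1$. The next lemma says that we can
mend a rectangle at the bottom right or top left of a path without
disturbing the other tiles.

\begin{lemma}\label{two}
For $0\leq a\leq b\leq N$ in $\N^2$, put
\[
E_1:=\{k\in[0,N]:k_1>a_1,\ k_2<b_2\},\qquad
E_2:=\{k\in[0,N]:k_2>a_2,\ k_1<b_1\},
\]
and $K:=[0,N]\setminus(E_1\cup E_2)$.
\begin{itemize}
\item[\textnormal{(a)}] If $k\in[0,N]\setminus E_i$, then $T+k$ does not
meet $E_i+c_ie_i$.
\item[\textnormal{(b)}] Every function on $K+T$ which obeys the rule on $K$
extends to a path of degree $N$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k\in[0,N]$ and $T+k$ contains $j\in E_1+c_1e_1$, then
$k_1\geq j_1-c_1>a_1$ and $k_2\leq j_2<b_2$, so $k\in E_1$. This and its
mirror image give (a). For (b), extend the function arbitrarily to $T(N)$,
mend $E_1$ at $c_1e_1$, and then mend $E_2$ at $c_2e_2$. By (a), neither
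step alters $K+T$, and the second does not alter $T+k$ for
$k\in E_1\setminus E_2$.
\end{proof}

\begin{theorem}\label{graph}
If $\mu\in\Lambda^m$ and $\nu\in\Lambda^n$ satisfy $s(\mu)=r(\nu)$, then
exactly one $\lambda\in\Lambda^{m+n}$ has $\lambda(0,m)=\mu$ and
$\lambda(m,m+n)=\nu$. With $\mu\nu:=\lambda$, $\Lambda$ is a finite
$2$-graph.
\end{theorem}

\begin{proof}
In Lemma~\ref{two} take $a=b=m$ and $N=m+n$, so that
$K=[0,m]\cup[m,N]$ and $K+T=T(m)\cup(T(n)+m)$. By \eqref{Tn} these two sets
meet in $T+m$, where $\mu$ agrees with the translate of $\nu$. So
Lemma~\ref{two}(b) gives $\lambda$.

Now let $j\in T(N)\setminus(K+T)$. By \eqref{Tn} we cannot have $j\geq m$.
If $j_2<m_2$, then \eqref{Tn} gives $m_1+c_1<j_1\leq N_1+c_1$, so
$j\in E_1+c_1e_1$; similarly, if $j_1<m_1$ then $j\in E_2+c_2e_2$. As $E_1$
and $E_2$ are disjoint, Lemma~\ref{two}(a) shows that two choices of
$\lambda$ agree on $E_i+T$ outside $E_i+c_ie_i$. By Lemma~\ref{mend} they
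agree on $E_i+c_ie_i$ too, so $\lambda$ is unique.

The axioms follow from this uniqueness. Vertices act as identities, and
$\mu\nu$ has range $r(\mu)$ and source $s(\nu)$. A path is the product of
its initial and final segments, and these are its only factors of the given
degrees. Finally, $(\mu\nu)\rho$ has initial segment $\mu$, and the
complementary segment splits into $\nu$ and $\rho$, so
$(\mu\nu)\rho=\mu(\nu\rho)$.
\end{proof}

\begin{prop}\label{connect}
If $N\geq(c_1+1,c_2+1)$, then $v\Lambda^Nu$ is nonempty for all
$v,u\in\Lambda^0$. In particular, $\Lambda$ has no sources.
\end{prop}

\begin{proof}
In Lemma~\ref{two} take $a=0$ and $b=N$, so that $K=\{0,N\}$. The tiles $T$
and $T+N$ are disjoint, so we can put $v$ on the first and $u$ on the second
and extend. Initial segments of such paths give elements of every
$v\Lambda^n$.
\end{proof}

\section{Aperiodicity}\label{s_aper}

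In this section $w$ has three invertible corners.

\begin{lemma}\label{break}
For every nonzero $p\in\Z^2$ there are a path $\tau$ and cells $j$, $j+p$
in its domain such that $\tau(j)\neq\tau(j+p)$.
\end{lemma}

\begin{proof}
It suffices to find $N\in\N^2$, a corner $c$, and two cells of $T(N)$ which
differ by $p$ and lie outside $[0,N]+c$. For then we put $0$ in one of these
cells and $1$ in the other, fill the rest of $T(N)$ arbitrarily, and mend
$[0,N]$ at $c$.

After changing the sign of $p$ and swapping the coordinates if necessary,
we are in one of two cases. In both we use that $e_1,e_2\in T$.
\begin{itemize}
\item If $p_1\geq0$ and $p_2>0$, take $N=p-e_2$, $c=c_1e_1$, and the cells
$0$ and $p$.
\item If $p_1>0$ and $p_2<0$, take $N=(p_1-1,-p_2-1)$, $c=0$, and the cells
$(0,-p_2)$ and $(p_1,0)$.\qedhere
\end{itemize}
\end{proof}

For $T=\{0,e_1,e_2\}$ and $p=(3,2)$ or $p=(3,-2)$, the choices look as
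follows. Stars mark the two chosen cells, and dots the cells changed by
mending.
\[
\begin{matrix}
\circ&\circ&\circ&\star&\\
\circ&\cdot&\cdot&\cdot&\cdot\\
\star&\cdot&\cdot&\cdot&\cdot
\end{matrix}
\qquad\qquad\qquad
\begin{matrix}
\star&\circ&\circ&\\
\cdot&\cdot&\cdot&\circ\\
\cdot&\cdot&\cdot&\star
\end{matrix}
\]

\begin{theorem}\label{aper}
For every $v\in\Lambda^0$ and every finite $F\subset\N^2$, there are
$\lambda\in v\Lambda$ and $l\in\N^2$ such that the segments
$\lambda(m,m+l)$ for $m\in F$ are defined and pairwise distinct.
\end{theorem}

\begin{proof}
Start with any $\lambda\in v\Lambda$ whose degree dominates $F$. Given
distinct $m,n\in F$, take $\tau$ and $j$ from Lemma~\ref{break} with
$p=m-n$, and choose $\alpha\in s(\lambda)\Lambda r(\tau)$ by
Proposition~\ref{connect}. Then $i:=d(\lambda\alpha)+j-n$ lies in $\N^2$,
and $\lambda\alpha\tau$ takes the different values $\tau(j)$ and
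$\tau(j+p)$ at $n+i$ and $m+i$. Replace $\lambda$ by $\lambda\alpha\tau$,
which keeps all the old values, and repeat for each pair in turn. Finally,
choose $l$ to dominate all the points $i$ which arose, and extend $\lambda$
so that $d(\lambda)\geq m+l$ for all $m\in F$.
\end{proof}

\section{The $C^*$-algebras}\label{s_cstar}

Recall that a simple $C^*$-algebra is \emph{purely infinite} if each of its
nonzero hereditary subalgebras contains an infinite projection.

\begin{theorem}\label{main}
Let $(T,q,t,w)$ be basic data such that $c_1,c_2\geq1$ and $w$ has three
invertible corners. Then $C^*(\Lambda(T,q,t,w))$ is a unital, nuclear,
simple and purely infinite $C^*$-algebra in the bootstrap class
$\mathcal N$.
\end{theorem}

\begin{proof}
By (F1) and (F4), only simplicity and pure infiniteness are at issue. For
each vertex $v$, use Proposition~\ref{connect} to choose one path
$\eta_u\in v\Lambda^Nu$ for every vertex $u$, with $N$ fixed. Then
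$W_v:=\sum_us_{\eta_u}$ is an isometry with $s_vW_v=W_v$. Since $s_v\neq1$,
the projection $1$ is infinite.

We claim that for every nonzero $a\geq0$ there exists $z$ such that $z^*az$
is invertible. This implies simplicity at once. It also implies pure
infiniteness, because $a^{1/2}z(z^*az)^{-1/2}$ is then an isometry whose
range projection lies in the hereditary subalgebra generated by $a$.

Since $\Phi$ is faithful, we may scale $a$ so that $\|\Phi(a)\|=2$. Choose
a self-adjoint $b\in A_0$ with $\|a-b\|<1$. Then $\Phi(b)$ lies in some
$\F_n$ and has an eigenvalue $\kappa>1$. Take a unit eigenvector
$(\xi_\alpha)_{\alpha\in\Lambda^nv}$ for $\kappa$ in one of the matrix
summands, and put $y:=\sum_\alpha\xi_\alpha s_\alpha$. Then $y^*y=s_v$, and
since $\gamma_\zeta(y)=\zeta^ny$ we have
$\Phi(y^*by)=y^*\Phi(b)y=\kappa s_v$. So $y^*by-\kappa s_v$ is a finite
linear combination of terms $s_\mu s_\nu^*$ with $d(\mu)\neq d(\nu)$.

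Apply Theorem~\ref{aper} to $v$ and the set $F$ of degrees of these $\mu$
and $\nu$, obtaining $\lambda$ and $l$. Consider a term with $d(\mu)=m$ and
$d(\nu)=m'$. By (F1), $s_\lambda^*s_\mu s_\nu^*s_\lambda$ is either $0$ or
$s_{\lambda(m,d(\lambda))}^*s_{\lambda(m',d(\lambda))}$. The latter is $0$
too, because the two paths have different initial segments of degree $l$.
Thus $s_\lambda^*y^*bys_\lambda=\kappa s_{s(\lambda)}$, and the isometry
$z:=ys_\lambda W_{s(\lambda)}$ satisfies $z^*bz=\kappa1$. Now
$\|z^*az-\kappa1\|<1<\kappa$, so $z^*az$ is invertible.
\end{proof}

\begin{remark}
Linearity was used only to know that the value at a corner of a vertex can
be uniquely filled in from arbitrary values at the other cells. So the proof
works for any finite alphabet with at least two letters, and any set of
vertices with this property at the three corners.
\end{remark}

\section{K-theory}\label{s_K}

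Let $B(v,u):=|v\Lambda^{e_1}u|$ and $R(v,u):=|v\Lambda^{e_2}u|$ be the
vertex matrices. For an abelian group $M$ with commuting endomorphisms $X$
and $Y$, consider the complex
\begin{equation}\label{koszul}
0\longrightarrow M\xrightarrow{\ \delta_2\ }M\oplus M
\xrightarrow{\ \delta_1\ }M\longrightarrow0,
\end{equation}
in which $\delta_2(x)=((Y-1)x,(1-X)x)$ and
$\delta_1(x,x')=(1-X)x+(1-Y)x'$. Evans
\cite[Proposition~3.16 and Corollary~5.1]{E} proved that for every finite
$2$-graph with no sources, and with $M=\Z^{\Lambda^0}$, $X=B^\top$ and
$Y=R^\top$,
\[
K_0(C^*(\Lambda))\cong\coker\delta_1\oplus\ker\delta_2,\qquad
K_1(C^*(\Lambda))\cong\ker\delta_1/\img\delta_2,
\]
with $[1]$ corresponding to the class of $(1,\dots,1)$ in $\coker\delta_1$.
For the present graphs, it is proved in \cite[\S8]{PRW} that
$\ker\delta_2=0$ and $|K_0|=|K_1|$, under a hypothesis on the shape of $T$.
The value of the common order is conjectured in \cite[\S7]{PRW}. The next
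theorem does not need $w(0)$ to be invertible.

\begin{theorem}\label{Kthm}
Let $g:=\gcd(q^{c_1}-1,q^{c_2}-1)$. Then $\ker\delta_2=0$, both $K$-groups
of $C^*(\Lambda(T,q,t,w))$ are isomorphic to $\Z/g\Z$, and $[1]$ generates
$K_0$.
\end{theorem}

\begin{proof}
In any complex \eqref{koszul}, the maps $x\mapsto(x,0)$ and
$(x,x')\mapsto x'$ form a homotopy from $1-X$ to $0$. So $X$ acts as the
identity on homology, and by symmetry so does $Y$.

The set $T(e_1)\setminus T$ has $c_2+1$ cells, one of which is
$e_1+c_1e_1$. So Lemma~\ref{mend} with $E=\{e_1\}$ gives
$|v\Lambda^{e_1}|=q^{c_2}$, and similarly $|v\Lambda^{e_2}|=q^{c_1}$. Hence
the map $\epsilon:\Z^{\Lambda^0}\to\Z$ which adds the coordinates satisfies
$\epsilon X=q^{c_2}\epsilon$ and $\epsilon Y=q^{c_1}\epsilon$.

Take $N$ as in Proposition~\ref{connect}. The sets $v\Lambda^Nu$ are
nonempty solution sets of linear systems with the same homogeneous part, so
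they all have the same size. Thus all entries of $X^{N_1}Y^{N_2}$ are equal,
and this matrix annihilates $\ker\epsilon$. It also acts as the identity on
homology, so the complex \eqref{koszul} for $\ker\epsilon$ is exact.
Therefore $\epsilon$ induces an isomorphism onto the homology of the complex
with $M=\Z$, $X=q^{c_2}$ and $Y=q^{c_1}$. There $\delta_2$ is injective,
$\coker\delta_1=\Z/g\Z$, and $\ker\delta_1$ is generated by
$g^{-1}\delta_2(1)$. Finally, $\epsilon(1,\dots,1)=q^{|T|-1}$ is prime
to $g$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{main},
$C^*(\Lambda(T,q,t,w))\cong\O_{q^{c_1}}\otimes\O_{q^{c_2}}$.
\end{corollary}

\begin{proof}
The Kirchberg-Phillips theorem \cite[Theorem~8.4.1]{Ror} says that separable
unital nuclear simple purely infinite algebras in $\mathcal N$ are
classified by $(K_0,[1],K_1)$. Both algebras are of this kind. By the
K\"unneth formula, both $K$-groups of the tensor product are $\Z/g\Z$, and
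its $K_0$ is generated by $[1]$. Now apply Theorem~\ref{Kthm}.
\end{proof}

\end{document}
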